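\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PV}{\mathbb{P}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sN}{\mathscr{N}}

\begin{document}

\title[Brownian Motions on Metric Graphs: A Short Existence Proof]
{Brownian Motions on Metric Graphs with Non-Local Boundary Conditions:
A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Werner's theorem that all admissible non-local
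Feller--Wentzell boundary conditions on a finite metric graph are realized by
Brownian motions. The graph is not decomposed and the jump measures are not
truncated. One elementary estimate shows that any test function can be made to
satisfy the boundary conditions by a small correction concentrated near the
vertices. This yields the semigroup, the Brownian behavior on the edges, and the
exact domain of the generator.
\end{abstract}

\maketitle

\section{Introduction}

A Brownian motion on a metric graph $\cG$ moves like one-dimensional Brownian
motion until it meets a vertex, where it may be killed, reflected, delayed, or
made to jump. The study of such boundary behavior goes back to
Feller~\cite{Feller52} and It\^o and McKean~\cite{ItoMcKean63}. Kostrykin,
Potthoff and Schrader~\cite{KPS12} treated metric graphs in the absence of jumps.
For the general case, Werner~\cite{WernerI} showed that the domain of the
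generator is annihilated by functionals of the form
\begin{equation} \label{eq:Phi}
 \Phi_v f := p^v_1 f(v) - \sum_{l \in \cL(v)} p^{v,l}_2 f_l'(v)
   + \frac{p^v_3}{2} f''(v) - \int \big( f(g) - f(v) \big) \, p^v_4(dg),
\end{equation}
one for each vertex $v \in \cV$. Here $\cL(v)$ is the set of edges at $v$, the
weights $p^v_1$, $p^{v,l}_2$, $p^v_3$ are non-negative, and $p^v_4$ is a measure
on $\cG \setminus \{v\}$. These data are \emph{admissible}, meaning that for all
$v \in \cV$
\begin{gather}
 p^v_1 + \sum_{l \in \cL(v)} p^{v,l}_2 + p^v_3
   + \int \big( 1 - e^{-d(v,g)} \big) \, p^v_4(dg) = 1, \label{eq:norm} \\
 \sum_{l \in \cL(v)} p^{v,l}_2 + p^v_3 > 0
   \quad \text{or} \quad p^v_4 \big( \cG \setminus \{v\} \big) = +\infty.
   \label{eq:adm}
\end{gather}

The converse is the main theorem of~\cite{WernerII}. Its proof there starts from
the processes on star graphs built in~\cite{WernerStar}, glues them together by
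the theory of~\cite{WernerConcat}, and adds long jumps and killing through several
further transformations, tracing the boundary data at each stage. We give a direct
proof, which also turns the inclusion for $\sD(A)$
in~\cite[Theorem~1.1]{WernerII} into an equality:

\begin{theorem} \label{theo:main}
For all admissible data on a metric graph\footnote{As in~\cite{WernerII}, metric
graphs have finitely many vertices and edges, and no loops. The remaining
definitions are recalled in section~\ref{sec:approach}.} $\cG$, there is a
Brownian motion $X$ on $\cG$, continuous inside all edges, whose generator is
$Af = \frac12 f''$ on
\begin{equation} \label{eq:domain}
 \sD(A) = \big\{ f \in \cC^2_0(\cG) : \Phi_v f = 0 \text{ for all } v \in \cV \big\}.
\end{equation}
\end{theorem}

The proof needs only textbook facts on Feller processes, stated in
Appendix~\ref{app:Feller}. It obtains $X$ from its semigroup, and so does not
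reproduce the explicit assembly of the paths in~\cite{WernerII}. On the other
hand, it gives the generator domain of every Brownian motion on $\cG$
(Corollary~\ref{cor:unique}), which was left open in~\cite[Section~1]{WernerI}.

The analytic method is classical. Reducing a Wentzell problem to an equation on
the boundary is due to Feller~\cite{Feller52} for intervals and to Sato and
Ueno~\cite{SatoUeno65} for smooth domains. From this literature (see
also~\cite{Taira04}) we also take the idea of proving density of the domain by
applying the boundary operator to the $\alpha$-harmonic extension of $1$ and
letting $\alpha \to \infty$. The closest recent work is that of Bobrowski and
Pilipenko~\cite{BP25}. They treat star graphs both analytically and pathwise, and
reach infinite jump measures as limits of finite ones. The point of the present
article is that one estimate covers all graphs and all admissible data at once,
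and that the same estimate identifies the paths on the edges.

\section{Setting and Approach} \label{sec:approach}

We use the definitions of~\cite{KPS12, WernerI}. An edge $l$ is a copy
$\{l\} \times [0, \rho_l]$ of an interval, or of $[0, \infty)$ if
$\rho_l = \infty$, whose endpoints are identified with vertices. Its interior is
$l^0 := \{l\} \times (0, \rho_l)$, and $d$ is the path metric. The space
$\cC^2_0(\cG)$ consists of those $f \in \cC_0(\cG)$ which are twice continuously
differentiable on $\cG \setminus \cV$ and for which $f''$ extends to a function in
$\cC_0(\cG)$.\footnote{If a vertex $v$ has no edges, the term $f''(v)$
in~\eqref{eq:Phi} stands for $2Af(v)$. We then regard it as a free number that is
part of the element $f \in \cC^2_0(\cG)$. By~\eqref{eq:cases}, $p^v_3 > 0$ at such
a vertex, so $\Phi_v f = 0$ determines this number, and all proofs apply as
written.}
Such a function is $\cC^2$ up to the endpoints of each edge, and $f_l'(v)$ denotes
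its derivative at $v$ in the direction pointing into $l$. As $f$ is bounded and
Lipschitz near $v$, the integral in~\eqref{eq:Phi} converges absolutely
by~\eqref{eq:norm}. All functions are set to zero at the cemetery point $\Delta$.

Let $B$ be Brownian motion on $\R$. A right continuous strong Markov process $X$
on $\cG$ is a \emph{Brownian motion on $\cG$} if the following holds for each
starting point $(l,x)$. The first exit time $H_X$ from $l^0$ is a stopping time,
and $(X_{t \wedge H_X})_{t \geq 0}$ has the same finite-dimensional distributions
as
\begin{equation} \label{eq:Z}
 Z_t := (l, B_{t \wedge H_B}), \quad \text{where } B_0 = x, \quad
 H_B := \inf \{ t \geq 0 : B_t \notin (0, \rho_l) \}.
\end{equation}
It is \emph{continuous inside all edges} if its paths are a.s.\ c\`adl\`ag and
jump only from vertices, that is, $X_{t-} \neq X_t$ implies $X_{t-} \in \cV$.

Two properties of the data will be used. First, $p^v_4$ is finite outside each
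neighborhood of $v$ by~\eqref{eq:norm}. Hence~\eqref{eq:adm} says that at every
vertex $v$
\begin{equation} \label{eq:cases}
 \begin{gathered}
  p^v_3 > 0, \quad \text{or} \quad p^{v,l}_2 > 0 \text{ for some } l \in \cL(v),
  \quad \text{or} \\
  p^v_4 \big( U \setminus \{v\} \big) = +\infty
  \text{ for every neighborhood $U$ of $v$}.
 \end{gathered}
\end{equation}
Second, taking the four terms of~\eqref{eq:Phi} with their signs, we have
\begin{equation} \label{eq:sign}
 f(v) = \sup f \geq 0, \ f''(v) \geq 0
 \quad \Longrightarrow \quad \text{every term of $\Phi_v f$ is non-negative.}
\end{equation}

From now on, $A$ is the operator $f \mapsto \frac12 f''$ with the domain defined
by~\eqref{eq:domain}. The difficulty is that it is not obvious which functions lie
in $\sD(A)$: because of the jump measures, even a smooth function supported inside
one edge may violate the boundary conditions. In section~\ref{sec:correcting} we
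repair an arbitrary $f \in \cC^2_0(\cG)$ by subtracting a solution of
$u'' = 2\alpha u$. This correction leaves $\alpha f - \frac12 f''$ unchanged and
is small for large $\alpha$, which gives the range condition and the density
required by the Hille--Yosida theorem (section~\ref{sec:generating}). Away from
the vertices its second derivative is small as well. So Dynkin's formula holds for
all $f \in \cC^2_0(\cG)$ until a vertex is hit, and this forces the process to be
Brownian on the edges (section~\ref{sec:stopping}).

\section{Correcting the Boundary Values} \label{sec:correcting}

For $\alpha > 0$ we write $\lambda := \sqrt{2\alpha}$. The Dirichlet problem on
$\cG$ is solved edge by edge:

\begin{lemma} \label{lem:Dirichlet}
Given $\alpha > 0$ and $k \in \cC_0(\cG)$, the equation
$\alpha f - \frac12 f'' = k$ has exactly one solution $f \in \cC^2_0(\cG)$ with
prescribed values on $\cV$.
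\end{lemma}

\begin{proof}
The solutions on an edge $l$ are
\[
 f(l,x) = \frac{1}{\lambda} \int_0^{\rho_l} e^{-\lambda |x-y|} \, k(l,y) \, dy
   + a e^{-\lambda x} + b e^{\lambda x}, \quad a, b \in \R.
\]
If $\rho_l < \infty$, the two endpoint values determine $a$ and $b$. If
$\rho_l = \infty$, vanishing at infinity is equivalent to $b = 0$, and the value
at $0$ determines $a$. The pieces form a function $f \in \cC_0(\cG)$, and
$f'' = 2(\alpha f - k)$ lies in $\cC_0(\cG)$ as well.
\end{proof}

In particular, the space $\sN_\alpha := \{ u \in \cC^2_0(\cG) : u'' = 2\alpha u \}$
has dimension $|\cV|$. Its element with value $1$ at all vertices is
\[
 h_\alpha(l,x) = \frac{e^{-\lambda x} + e^{-\lambda(\rho_l - x)}}{1 + e^{-\lambda \rho_l}}
 \qquad (e^{-\infty} := 0),
\]
and it satisfies
\begin{equation} \label{eq:h}
 0 < h_\alpha \leq 1, \qquad h_\alpha(g) \leq 2 e^{-\lambda d(g, \cV)}.
\end{equation}
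Inserting $h_\alpha$ into~\eqref{eq:Phi} gives
\[
 \Phi_v h_\alpha = p^v_1
   + \lambda \sum_{l \in \cL(v)} p^{v,l}_2 \tanh \frac{\lambda \rho_l}{2}
   + \alpha p^v_3 + \int (1 - h_\alpha) \, dp^v_4.
\]
All four terms are non-negative. By~\eqref{eq:h} and Fatou's lemma, the lower limit
of the integral as $\alpha \to \infty$ is at least $p^v_4(\cG \setminus \cV)$. In
each case of~\eqref{eq:cases}, one of the terms therefore tends to infinity, and
\begin{equation} \label{eq:gamma}
 \gamma_\alpha := \min_{v \in \cV} \Phi_v h_\alpha \to +\infty
 \quad \text{as } \alpha \to \infty.
\end{equation}
Comparison with $h_\alpha$ now gives the main step of the proof:

\begin{lemma} \label{lem:correction}
For every $f \in \cC^2_0(\cG)$ and every $\alpha$ with $\gamma_\alpha > 0$, there
is a function $f_\alpha \in \sD(A)$ such that
\begin{enumerate}
 \item $\alpha f_\alpha - \frac12 f_\alpha'' = \alpha f - \frac12 f''$;
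   \label{itm:range}
 \item $f_\alpha \to f$ uniformly on $\cG$ as $\alpha \to \infty$;
   \label{itm:dense}
 \item $f_\alpha'' \to f''$ uniformly on $\{ g : d(g, \cV) \geq \varepsilon \}$
   as $\alpha \to \infty$, for each $\varepsilon > 0$. \label{itm:local}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u \in \sN_\alpha$ and $m := \max_{\cV} |u|$. For either sign, the function
$w := \pm u - m h_\alpha$ belongs to $\sN_\alpha$ and is non-positive on $\cV$. It
vanishes at infinity, and it has no positive maximum inside an edge, since
$w'' = 2\alpha w$ would be positive there. Thus $w \leq 0$ on $\cG$, that is,
$|u| \leq m h_\alpha$.

Choose the sign and a vertex $v$ such that $w(v) = 0$. Then $w''(v) = 0$,
so~\eqref{eq:sign} gives $\Phi_v w \geq 0$, and hence
$m \gamma_\alpha \leq m \, \Phi_v h_\alpha \leq |\Phi_v u|$. We have shown that
\begin{equation} \label{eq:key}
 |u| \leq \frac{\max_{v \in \cV} |\Phi_v u|}{\gamma_\alpha} \, h_\alpha
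 \quad \text{for all } u \in \sN_\alpha.
\end{equation}

So the linear map $u \mapsto (\Phi_v u)_{v \in \cV}$ from $\sN_\alpha$ to
$\R^{\cV}$ is injective. As the dimensions agree, it is bijective. Let
$u_\alpha \in \sN_\alpha$ satisfy $\Phi_v u_\alpha = \Phi_v f$ for all $v$, and
put $f_\alpha := f - u_\alpha$. Then $f_\alpha \in \sD(A)$, and~\ref{itm:range}
holds. With $C := \max_v |\Phi_v f|$, the bounds~\eqref{eq:key} and~\eqref{eq:h}
give
\[
 |u_\alpha(g)| \leq \frac{C}{\gamma_\alpha}, \qquad
 |u_\alpha''(g)| = 2\alpha \, |u_\alpha(g)|
   \leq \frac{4C}{\gamma_\alpha} \, \alpha \, e^{-\sqrt{2\alpha} \, d(g, \cV)}.
\]
Now~\ref{itm:dense} and~\ref{itm:local} follow from~\eqref{eq:gamma}.
\end{proof}

\section{Generating the Semigroup} \label{sec:generating}

Two of the three hypotheses of the Hille--Yosida theorem are now at hand. The
third is the positive maximum principle.

\begin{lemma} \label{lem:generator}
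$A$ is the generator of a Feller semigroup on $\cC_0(\cG)$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{theo:HY}. By Lemmas~\ref{lem:Dirichlet}
and~\ref{lem:correction}\,\ref{itm:range}, $\alpha - A$ is onto for large
$\alpha$. The space $\cC^2_0(\cG)$ is dense in $\cC_0(\cG)$, as it contains all
compactly supported functions that are smooth inside the edges and constant near
each vertex. By Lemma~\ref{lem:correction}\,\ref{itm:dense}, $\sD(A)$ is dense too.

Let $f \in \sD(A)$ attain a non-negative maximum at $g$. We must show that
$f''(g) \leq 0$, which is clear if $g \notin \cV$. Suppose that $g = v \in \cV$ and
$f''(v) > 0$. By Taylor's formula, $f_l'(v) \geq 0$ would produce values above
$f(v)$ on the edge $l$. Hence $f_l'(v) < 0$ for all $l \in \cL(v)$, and so
$f < f(v)$ on $U \setminus \{v\}$ for some neighborhood $U$ of $v$. Every term of
$\Phi_v f$ is non-negative by~\eqref{eq:sign}, and in each case
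of~\eqref{eq:cases} one of them is strictly positive. This contradicts
$\Phi_v f = 0$.
\end{proof}

\section{Stopping at the Vertices} \label{sec:stopping}

Let $X$ be the process that Theorem~\ref{theo:process} associates with this
semigroup, and set
\[
 H := \inf \{ t \geq 0 : X_t \in \cV \}, \qquad Y_t := X_{t \wedge H}.
\]
Up to time $H$, Dynkin's formula does not require the boundary conditions:

\begin{lemma} \label{lem:Dynkin}
For all $f \in \cC^2_0(\cG)$, $g \in \cG$ and $t \geq 0$,
\begin{equation} \label{eq:Dynkin}
 \EV_g \big( f(X_{t \wedge H}) \big)
  = f(g) + \frac12 \, \EV_g \Big( \int_0^{t \wedge H} f''(X_s) \, ds \Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $H_n$ be the first entry time of $X$ into the compact set
$K_n := \{ d(\,\cdot\,, \cV) \leq 1/n \}$. Apply Dynkin's formula to the function
$f_\alpha$ of Lemma~\ref{lem:correction} at the time $t \wedge H_n$, and let
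$\alpha \to \infty$. Since $X_s \notin K_n$ for $s < H_n$, parts~\ref{itm:dense}
and~\ref{itm:local} of that lemma yield~\eqref{eq:Dynkin} with $H_n$ in place
of~$H$.

The times $H_n$ increase to a limit $T \leq H$. On $\{T < \infty\}$, right
continuity gives $X_{H_n} \in K_n$, and quasi-left continuity gives
$X_T = \lim_n X_{H_n} \in \bigcap_n K_n = \cV$ a.s. Thus $T = H$ a.s. Using
quasi-left continuity again, we get $X_{t \wedge H_n} \to X_{t \wedge H}$ a.s.,
and~\eqref{eq:Dynkin} follows by bounded convergence.
\end{proof}

This formula determines the law of $Y$, by the usual Laplace transform argument
for martingale problems (cf.~\cite[Section~4.4]{EthierKurtz86}). We compare $Y$
with the stopped Brownian motion $Z$ of~\eqref{eq:Z}, which is understood to be
constant when started in $\cV \cup \{\Delta\}$.

\begin{lemma} \label{lem:law}
For every starting point, $Y$ and $Z$ have the same law on the space of c\`adl\`ag
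paths.
\end{lemma}

\begin{proof}
Fix $g \in \cG$, $k \in \cC_0(\cG)$ and $\alpha > 0$. By
Lemma~\ref{lem:Dirichlet}, there is $f \in \cC^2_0(\cG)$ with
$\frac12 f'' = \alpha f - k$ and $f = k/\alpha$ on $\cV$. Then $f''$ vanishes on
$\cV$, where $Y$ stays from time $H$ on. So~\eqref{eq:Dynkin} reads
\begin{equation} \label{eq:ODE}
 \EV_g \big( f(Y_t) \big)
  = f(g) + \int_0^t \EV_g \big( \alpha f(Y_s) - k(Y_s) \big) \, ds.
\end{equation}
Hence $t \mapsto e^{-\alpha t} \, \EV_g(f(Y_t))$ is absolutely continuous with
derivative $-e^{-\alpha t} \, \EV_g(k(Y_t))$, and
\[
 \int_0^\infty e^{-\alpha t} \, \EV_g \big( k(Y_t) \big) \, dt = f(g).
\]
By It\^o's formula and the boundedness of $f$ and $f''$, the process $Z$
satisfies~\eqref{eq:ODE} as well, and therefore also the last identity. The
bounded, right continuous functions $t \mapsto \EV_g(k(Y_t))$ and
$t \mapsto \EV_g(k(Z_t))$ thus have the same Laplace transform, so they coincide.
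As $k$ was arbitrary, $Y_t$ and $Z_t$ have the same distribution for all $t$ and
all starting points.

With the shift operators $\Theta$ of $X$, we have
$Y_{s+t} = Y_t \circ \Theta_{s \wedge H}$. The strong Markov property of $X$ at
$s \wedge H$ shows that $Y$ is a Markov process, and the same argument applies
to~$Z$. Their transition functions agree, hence so do their finite-dimensional
distributions. These determine the law of a c\`adl\`ag process.
\end{proof}

\section{Completing the Proof} \label{sec:completing}

It remains to read off the path properties.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lem:generator} and Theorem~\ref{theo:process}, $X$ is a c\`adl\`ag
strong Markov process with generator $A$, and its exit times $H_X$ are stopping
times. Start $X$ at $(l,x)$. By Lemma~\ref{lem:law}, the path of $Y$ is a.s.\
continuous and stays on the edge $l$. So $X$ first leaves $l^0$ by hitting a
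vertex, that is, $H_X = H$ a.s. Consequently $X_{\,\cdot\, \wedge H_X} = Y$ has the
law of $Z$, and $X$ is a Brownian motion on $\cG$.

Now take any starting point. By Lemma~\ref{lem:law} and the Markov property, a.s.\
the path of $X$ restricted to $[q, \, q + H \circ \Theta_q]$ is continuous for
every rational $q \geq 0$. Let $t > 0$ with $X_{t-} \notin \cV$. As $\cV$ is closed,
$X$ avoids $\cV$ during $[q,t)$ for some rational $q < t$. Then
$t \leq q + H \circ \Theta_q$, and so $X_{t-} = X_t$. Thus $X$ is continuous inside
all edges.
\end{proof}

We close with the application announced in the introduction. It is the only place
where a result of Werner's series is used: by~\cite[Theorem~1.1]{WernerI}, every
Brownian motion $X'$ on $\cG$ is a Feller process whose generator $A'$ is a
restriction of the operator $A$ belonging to some admissible data.

\begin{corollary} \label{cor:unique}
In this situation $A' = A$. Thus the generator of $X'$ has exactly the
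domain~\eqref{eq:domain}, and the data determine the law of $X'$.
\end{corollary}

\begin{proof}
As $A'$ and $A$ both generate Feller semigroups, $1 - A'$ is surjective and its
extension $1 - A$ is injective. So the two operators are equal.
\end{proof}

\appendix

\section{Feller Semigroups and Their Processes} \label{app:Feller}

We state the two general theorems used above. Let $E$ be a locally compact,
separable, metrizable space. A \emph{Feller semigroup} is a strongly continuous
semigroup $(T_t)_{t \geq 0}$ of positive contractions on $\cC_0(E)$. An operator
$A$ on $\cC_0(E)$ satisfies the \emph{positive maximum principle} if
$Af(x) \leq 0$ whenever $f \in \sD(A)$ and $f(x) = \sup f \geq 0$.

\begin{theorem}[Hille--Yosida] \label{theo:HY}
Let $A$ be a densely defined linear operator on $\cC_0(E)$ which satisfies the
positive maximum principle. If $\alpha - A$ is onto for some $\alpha > 0$, then $A$
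is the generator of a Feller semigroup.
\end{theorem}

This is~\cite[Chapter~4, Theorem~2.2]{EthierKurtz86}, where the conclusion is
stated for the closure of $A$. No closure is needed here, even if the generator is
defined by pointwise limits as in~\cite{WernerStar}. Indeed, the generator
$\widehat{A}$, in either sense, extends $A$ and satisfies the positive maximum
principle. So $\alpha - \widehat{A}$ is an injective extension of the surjective
map $\alpha - A$, and $\widehat{A} = A$.

Let $E_\Delta = E \cup \{\Delta\}$ be the one-point compactification, with $\Delta$
isolated if $E$ is compact. For the following, see \cite[Theorems~19.15 and~19.17,
Lemma~19.21, Proposition~25.20]{Kallenberg02} and
\cite[Sections~I.9 and~I.10]{BlumenthalGetoor68}.

\begin{theorem} \label{theo:process}
Every Feller semigroup, with generator $A$, is the transition semigroup of a
normal strong Markov process $X$ with c\`adl\`ag paths in $E_\Delta$, for which
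$\Delta$ is absorbing. With the usual augmented filtration, the following hold for
every starting point $x$:
\begin{enumerate}
 \item First entry times into Borel sets are stopping times.
 \item \textup{(Quasi-left continuity)} If stopping times $\tau_n$ increase to
   $\tau$, then $X_{\tau_n} \to X_\tau$ $\PV_x$-a.s.\ on $\{\tau < \infty\}$.
 \item \textup{(Dynkin's formula)} For $f \in \sD(A)$ and bounded stopping
   times $\tau$,
   \[
    \EV_x \big( f(X_\tau) \big) = f(x) + \EV_x \Big( \int_0^\tau Af(X_s) \, ds \Big).
   \]
\end{enumerate}
\end{theorem}

\end{document}
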